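\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\newcommand{\catC}{\mathscr C}
\newcommand{\tC}{\widetilde{\mathscr C}}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\dM}{\mathsf M}
\newcommand{\dC}{\mathsf C}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\lead}{\mathbf a}
\newcommand{\len}{\operatorname{length}}

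\title[Rigidity of localizations for quiver Hecke algebras]
{A short proof of the rigidity of localizations for quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Localization, Monoidal category, Quiver Hecke algebra, Rigidity}
\subjclass[2020]{18M05, 16D90, 81R10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kashiwara, Kim, Oh and Park that the
localization $\tC_w$ of the monoidal category $\catC_w$ is equivalent to
$(\tC_{w^{-1}})^\rev$ and is rigid. The quiver Hecke algebra is of arbitrary
symmetrizable type, over an arbitrary field.

The proof has two steps. We find the kernel of the localization functor by
comparing leading words of modules. We then obtain the equivalence from an
equality of kernels by counting composition factors. Generalized determinantial
modules, normal sequences and estimates for degrees of R-matrices are not needed.
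\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{KKOP21}, Kashiwara, Kim, Oh and Park attached a monoidal category
$\tC_w$ to a quiver Hecke algebra $R$ (\cite{KL09,R08}) and a Weyl group element
$w$. One starts from the category $\catC_w$ of $R$-modules which categorifies the
quantum unipotent coordinate ring $A_q(\mathfrak n(w))$, and inverts the
determinantial modules $\dC_i=\dM(w\La_i,\La_i)$. These modules can also be
inverted in the category $R\gmod$ of all finite-dimensional graded modules, which
gives a monoidal functor $Q_w\colon R\gmod\to\T_w$. When $w$ involves every simple
reflection, $\T_w$ turns out to be equivalent to $\tC_w$. It was shown in
\cite{KKOP21} that all objects have left duals, and it was conjectured that all
objects have right duals as well.

The same authors settled the conjecture in \cite[Theorems 3.7 and 3.9]{KKOP23}.
They proved that the functor $\psi_*$ which reverses the words of a module induces
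a monoidal equivalence
\[
\tC_w\simeq(\tC_{w^{-1}})^\rev ,
\]
so that left duals for $w^{-1}$ become right duals for $w$. Right rigidity was
later extended to the categories $\tC_{w,v}$ in \cite{KKOP24}, and the rigidity
of $\tC_w$ is a main tool for the crystal structure constructed in \cite{KN25}.

The equivalence comes from the universal property of $Q_w$, applied to
$F=Q_{w^{-1}}\psi_*$. What has to be shown is that $F$ makes the modules $\dC_i$
and their braiding morphisms invertible. In \cite{KKOP23} this is done by
computing $F(\dC_i)$. The computation needs a new family of simple modules, the
generalized determinantial modules (\cite[Theorem 2.18]{KKOP23}). Their
construction rests on an inequality for degrees of R-matrices, on normal
sequences, and on the simplicity of the heads of certain triple products
(\cite[Theorems 2.11 and 2.17]{KKOP23}). The same inequality is used there to
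determine the kernel of $Q_w$.

\smallskip
The purpose of this paper is to prove the equivalence and the rigidity
(Theorem~\ref{th:main}) without any of these tools. The main observation is that
$F(\dC_i)$ need not be computed: \emph{it suffices to know that $F$ and $Q_w$ kill
the same modules}. Indeed, the kernel and the cokernel of a braiding morphism are
killed by $Q_w$, and hence by $F$. Moreover, $F(X)$ and $Q_w(X)$ have the same
length for every $X$. Hence tensoring with $F(\dC_i)$ preserves lengths, and an
object with this property is invertible as soon as it has a dual on one side.

The equality of the kernels has a short proof too. Let $(i_1,\ldots,i_l)$ be a
reduced word for $w$. We show that $Q_w(M)\neq0$ exactly when $M$ has a word of
the shape $i_1^{a_1}\cdots i_l^{a_l}$ (Theorem~\ref{th:ker}). This condition is
visibly compatible with reversal. The lexicographically largest exponent
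$(a_1,\ldots,a_l)$ is additive under convolution, and it distinguishes the simple
modules which have such a word. The largest exponents of $l$ determinantial
modules in $\catC_w$ form a basis of $\Z^l$. Therefore a suitable product of $M$
with these modules has a composition factor in $\catC_w$, and such a factor is not
killed.

About duality we quote only the existence of left duals
(Theorem~\ref{th:left}), which is also an input of \cite{KKOP23}. We quote neither
the right duals of simple objects nor the equivalence $\tC_w\simeq\T_w$
(\cite[Theorems 5.7 and 5.9]{KKOP21}); both come out as consequences. R-matrices
and affinizations enter only through the results of \cite{KKOP21} recalled in
Section~\ref{sec:pre}. The second subject of \cite{KKOP23}, the construction of
$\tC_{w,v}$, is a separate matter and is not treated here.

\smallskip
Let us indicate what is borrowed. The plan of applying the universal property to
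$F$ and then exchanging $w$ and $w^{-1}$ is that of \cite{KKOP23}. So are the
statement of Theorem~\ref{th:ker} and the short filtration argument in
Lemma~\ref{lem:rec} (\cite[Propositions 3.1 and 3.3]{KKOP23}). Leading exponents
are the string data of \cite{BZ93,Kas93}, and their use for quiver Hecke algebras
is modelled on Kleshchev's extremal words (\cite[\S2]{Kle14}). Multiplying a
module by a monomial in an initial cluster in order to control its composition
factors is an idea found in \cite{KK19}, though we need no cluster theory. To our
knowledge, the proof of Theorem~\ref{th:ker} by a lattice basis and the passage
from kernels to the equivalence by lengths are new.

\smallskip
Section~\ref{sec:pre} fixes notation and states every result that we quote.
Section~\ref{sec:ker} determines the kernel of $Q_w$.
Section~\ref{sec:rigid} proves the equivalence and the rigidity.

\section{Preliminaries}\label{sec:pre}

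\subsection{Monoidal categories}
For a monoidal category $\T$, we write $\T^\rev$ for the same category with the
product $X\otimes^\rev Y=Y\otimes X$. Composition of functors is written by
juxtaposition. An object $Z$ is \emph{invertible} if $Z\otimes-$ and $-\otimes Z$
are equivalences. This holds if $Z\otimes S_1\simeq\one\simeq S_2\otimes Z$ for
some $S_1$ and $S_2$, because then
$S_2\simeq S_2\otimes Z\otimes S_1\simeq S_1$.

We call $X$ a \emph{left dual} of $Y$, and $Y$ a \emph{right dual} of $X$, if
there are morphisms $\epsilon\colon X\otimes Y\to\one$ and
$\eta\colon\one\to Y\otimes X$ with
\[
(\epsilon\otimes X)(X\otimes\eta)=\mathrm{id}_X,\qquad
(Y\otimes\epsilon)(\eta\otimes Y)=\mathrm{id}_Y .
\]
Duals are unique up to isomorphism, and passing to $\T^\rev$ interchanges left and
right. If $\T$ is additive and $X$ or $Y$ is non-zero, these identities force
$\epsilon\ne0$ and $\eta\neq0$. The category $\T$ is \emph{rigid} if all its
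objects have duals on both sides.

\subsection{Quiver Hecke algebras}
We keep the setting of \cite[\S1.2]{KKOP23}. Fix a symmetrizable Cartan datum with
index set $I$, simple roots $\al_i$, simple coroots $h_i$, fundamental weights
$\La_i$, sets of positive and negative roots $\Delta_\pm$, and Weyl group
$\mathsf W$. Put $\mathsf Q_+=\bigoplus_i\Z_{\ge0}\al_i$ and
$\Gamma_+=\bigoplus_i\Z_{\ge0}\La_i$. For $\beta\in\mathsf Q_+$, let $R(\beta)$ be
the quiver Hecke algebra with the usual generators $e(\nu)$, $x_k$, $\tau_k$. The
base field and the defining polynomials $\mathcal Q_{i,j}$ are arbitrary.

A \emph{module} means an object of
$R\gmod=\bigoplus_\beta R(\beta)\gmod$, so it is graded and finite-dimensional.
This category is monoidal under the convolution product $\circ$, which is exact in
each variable. The grading shift is an invertible central object $q$. We suppress
grading shifts when we speak of homomorphisms and isomorphisms of modules.

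A sequence $\nu=(\nu_1,\ldots,\nu_n)$ in $I$ is a \emph{word of $M$} if
$e(\nu)M\ne0$. Let $L(i)$ be the one-dimensional $R(\al_i)$-module, and put
$L(\nu)=L(\nu_1)\circ\cdots\circ L(\nu_n)$. The exact functor $E_i$ sends an
$R(\beta)$-module $M$ to the $R(\beta-\al_i)$-module $e(\al_i,\beta-\al_i)M$. Thus
$e(\nu)E_iM=e(i,\nu)M$. For $M\neq0$, put
$\eps_i(M)=\max\{n\mid E_i^nM\ne0\}$.

\begin{prop}[{\cite[\S\S2.6, 3.2]{KL09}; see also \cite{KL11,LV11}}]\label{prop:KL}
\hfill
\begin{enumerate}[\rm(i)]
\item The words of $M\circ N$ are the shuffles of a word of $M$ with a word of $N$.
\item A sequence $\nu$ is a word of $M$ if and only if there is a non-zero
homomorphism $L(\nu)\to M$.
\item The module $E_iL(\nu)$ has a filtration with factors $L(\nu')$, where $\nu'$
arises from $\nu$ by deleting one letter $i$.
\item Let $M$ be simple and $n=\eps_i(M)$. Then $E_i^nM$ is a direct sum of copies
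of one simple module $E_i^{\max}M$. We have $\eps_i(E_i^{\max}M)=0$, and $M$ is
the head of $L(i)^{\circ n}\circ E_i^{\max}M$.
\end{enumerate}
\end{prop}

Here (i) and (iii) are cases of the Mackey filtration. Part (ii) is Frobenius
reciprocity, since the $x_k$ act on $e(\nu)M$ by commuting nilpotent operators.

The algebra $R(\beta)$, with $\beta$ of height $n$, has the involution
\[
\psi\colon\quad e(\nu_1,\ldots,\nu_n)\mapsto e(\nu_n,\ldots,\nu_1),\quad
x_k\mapsto x_{n+1-k},\quad \tau_k\mapsto-\tau_{n-k}.
\]
Twisting by $\psi$ gives a monoidal equivalence
$\psi_*\colon R\gmod\to(R\gmod)^\rev$ with $\psi_*\psi_*\simeq\mathrm{id}$. It
preserves weights and commutes with $q$. The words of $\psi_*M$ are those of $M$
read backwards.

\subsection{Determinantial modules}
For $w\in\mathsf W$, the full subcategory $\catC_w$ of $R\gmod$ is defined by the
following condition on an $R(\beta)$-module $M$: whenever
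$e(\gamma,\beta-\gamma)M\neq0$, the element $\gamma$ lies in the cone spanned by
$\Delta_+\cap w\Delta_-$. It is closed under convolution and subquotients. If
$w=s_{i_1}\cdots s_{i_l}$ is reduced and $w_k=s_{i_1}\cdots s_{i_k}$, then
$\Delta_+\cap w_k\Delta_-\subset\Delta_+\cap w\Delta_-$, so that
$\catC_{w_k}\subset\catC_w$.

For $u\in\mathsf W$ and $\La\in\Gamma_+$, let $\dM(u\La,\La)$ be the
determinantial module.

\begin{prop}[{\cite[\S4]{KKOP18}}]\label{prop:det}
Let $u\in\mathsf W$ and $\La,\mu\in\Gamma_+$.
\begin{enumerate}[\rm(i)]
\item $\dM(u\La,\La)$ is a simple module in $\catC_u$, and
$\dM(\La,\La)\simeq\one$.
\item If $s_iu<u$, then
\[
\eps_i\bigl(\dM(u\La,\La)\bigr)=\langle h_i,s_iu\La\rangle,\qquad
E_i^{\max}\dM(u\La,\La)\simeq\dM(s_iu\La,\La).
\]
\item $\dM(u\La,\La)\circ\dM(u\mu,\mu)\simeq\dM(u(\La+\mu),\La+\mu)$.
\end{enumerate}
\end{prop}

\subsection{Localizations}\label{subsec:loc}
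Fix $w\in\mathsf W$, and put $\dC_\La=\dM(w\La,\La)$ and $\dC_i=\dC_{\La_i}$. By
\cite[Proposition 5.1]{KKOP21}, there are homomorphisms
\[
R_{\dC_i}(X)\colon\dC_i\circ X\to X\circ\dC_i\qquad(X\in R\gmod)
\]
which make the $\dC_i$ a real commuting family of graded braiders. Let $\tC_w$ and
$\T_w$ be the localizations of $\catC_w$ and of $R\gmod$ at this family. There are
monoidal functors
\[
Q_w\colon R\gmod\to\T_w,\qquad \iota_w\colon\tC_w\to\T_w ,
\]
and $\iota_w$ is fully faithful.

Let $I_w$ be the set of letters in a reduced word for $w$, so that
$I_{w^{-1}}=I_w$. The modules in $\catC_w$ involve only letters from $I_w$, and
$\dC_i\simeq\one$ for $i\notin I_w$. Hence $\tC_w$ and $\tC_{w^{-1}}$ do not change
when $I$ is replaced by $I_w$. \emph{We assume $I=I_w$ whenever $\T_w$ or $Q_w$ is
mentioned below.}

\begin{thm}[{\cite[\S2, Proposition 4.8, Theorem 5.2]{KKOP21}}]\label{th:loc}
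\hfill
\begin{enumerate}[\rm(i)]
\item The category $\T_w$ is abelian with exact tensor product, and $Q_w$ is
exact. The objects $Q_w(\dC_i)$ and the morphisms $Q_w(R_{\dC_i}(X))$ are
invertible.
\item Let $\T'$ be a monoidal category graded by the root lattice, with an
invertible central object $q$ of weight $0$. Let $F\colon R\gmod\to\T'$ be a
monoidal functor which preserves weights and $q$. If all $F(\dC_i)$ and all
$F(R_{\dC_i}(X))$ are invertible, then there is a monoidal functor
$\F\colon\T_w\to\T'$ with $\F Q_w\simeq F$, and it is unique up to isomorphism.
\item Each object of $\T_w$ can be written both as $Q_w(\dC_\La)^{-1}\circ Q_w(X)$
and as $Q_w(X')\circ Q_w(\dC_\La)^{-1}$, with $\La\in\Gamma_+$ and modules $X,X'$.
A non-zero morphism $Q_w(X)\to Q_w(Y)$ is represented by a non-zero homomorphism
$\dC_\mu\circ X\to Y\circ\dC_\mu$ for some $\mu\in\Gamma_+$.
\item If $S$ is a simple module, then $Q_w(S)$ is simple or zero. It is simple if
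$S\in\catC_w$.
\end{enumerate}
\end{thm}

It follows that the objects of $\T_w$ have finite length and that $\one$ is simple.

\begin{thm}[{\cite[Theorem 5.8]{KKOP21}}]\label{th:left}
Every object of $\T_w$ has a left dual, and this dual lies in the essential image
of $\iota_w$.
\end{thm}

\section{Leading exponents and the kernel of $Q_w$}\label{sec:ker}

\subsection{Leading exponents}
Let $\bi=(i_1,\ldots,i_l)$ be a sequence in $I$. For $a\in\Z_{\ge0}^l$, write
$\bi^a=(i_1^{a_1},\ldots,i_l^{a_l})$ for the sequence in which $i_k$ is repeated
$a_k$ times. For a module $M$, put
\[
\Sigma_\bi(M)=\{a\in\Z_{\ge0}^l\mid \text{$\bi^a$ is a word of $M$}\}.
\]
If this finite set is non-empty, its lexicographically largest element
$\lead_\bi(M)$ is called the \emph{leading exponent} of $M$. We drop the subscript
$\bi$ when it is clear.

A way of writing $\bi^c$ as a shuffle of two sequences divides each of its $l$
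blocks between them. So the two sequences are $\bi^a$ and $\bi^b$ with $a+b=c$.
Conversely, $\bi^{a+b}$ is a shuffle of $\bi^a$ and $\bi^b$. Hence
Proposition~\ref{prop:KL}\,(i) gives
\begin{equation}\label{eq:add}
\Sigma(M\circ N)=\Sigma(M)+\Sigma(N),\qquad
\lead(M\circ N)=\lead(M)+\lead(N),
\end{equation}
the second equality whenever $\Sigma(M)$ and $\Sigma(N)$ are non-empty. Also,
$\Sigma(M)$ is the union of the sets $\Sigma(S)$ over the composition factors $S$
of $M$. Thus, if $\Sigma(M)\neq\emptyset$, then
\begin{equation}\label{eq:factor}
\lead(M)=\lead(S)\quad\text{for some composition factor $S$ of $M$.}
\end{equation}

\begin{lem}\label{lem:rec}
Let $l\ge1$ and $\bi'=(i_2,\ldots,i_l)$. Let $M$ be a simple module, and put
$n=\eps_{i_1}(M)$ and $M_0=E_{i_1}^{\max}M$. Then $\Sigma_\bi(M)$ is non-empty if
and only if $\Sigma_{\bi'}(M_0)$ is non-empty, and in that case
\[
\lead_\bi(M)=\bigl(n,\lead_{\bi'}(M_0)\bigr).
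\]
\end{lem}

\begin{proof}
Every $a\in\Sigma_\bi(M)$ has $a_1\le n$. By Proposition~\ref{prop:KL}\,(iv), we
have $(n,b)\in\Sigma_\bi(M)$ if and only if $b\in\Sigma_{\bi'}(M_0)$. So it only
remains to see that $\Sigma_{\bi'}(M_0)$ is non-empty when $\Sigma_\bi(M)$ is.

Take $a\in\Sigma_\bi(M)$. By Proposition~\ref{prop:KL}\,(ii), $M$ is a quotient of
$L(\bi^a)$, and so $M_0$ is a quotient of $E_{i_1}^nL(\bi^a)$. By
Proposition~\ref{prop:KL}\,(iii), the latter module has a filtration with factors
of the form $L(\bi^b)$. The first step of this filtration with non-zero image in
$M_0$ gives a non-zero map $L(\bi^b)\to M_0$. Hence $\bi^b$ is a word of $M_0$. As
$\eps_{i_1}(M_0)=0$, we get $b_1=0$, and so
$(b_2,\ldots,b_l)\in\Sigma_{\bi'}(M_0)$.
\end{proof}

\begin{cor}\label{cor:lead}
\hfill
\begin{enumerate}[\rm(i)]
\item A simple module $M$ with $\Sigma(M)\ne\emptyset$ is determined by
$\lead(M)$, up to isomorphism and grading shift.
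\item Let $\bi$ be reduced, let $0\le k\le l$, and put
$w_k=s_{i_1}\cdots s_{i_k}$. For $\La\in\Gamma_+$, the set
$\Sigma\bigl(\dM(w_k\La,\La)\bigr)$ is non-empty, and
\[
\lead\bigl(\dM(w_k\La,\La)\bigr)=(m_1,\ldots,m_k,0,\ldots,0),
\]
where $m_j=\langle h_{i_j},s_{i_{j+1}}\cdots s_{i_k}\La\rangle$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Use induction on $l$. If $l=0$, then $M\simeq\one$. If $l\ge1$, then
$\lead(M)$ determines $n$ and $M_0$ by Lemma~\ref{lem:rec} and the induction
hypothesis. These determine $M$ by Proposition~\ref{prop:KL}\,(iv).

(ii) Apply Lemma~\ref{lem:rec} and Proposition~\ref{prop:det}\,(ii) $k$ times. We
arrive at the module $\one$, for which $\Sigma(\one)=\{0\}$.
\end{proof}

\subsection{The modules killed by $Q_w$}

\begin{thm}\label{th:ker}
Let $\bi$ be a reduced word for $w$. For every module $M$, we have
\[
Q_w(M)\neq0\iff\Sigma_\bi(M)\neq\emptyset .
\]
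\end{thm}

\begin{proof}
Suppose that $Q_w(M)\ne0$. By Theorem~\ref{th:left}, $Q_w(M)$ has a left dual,
which we write as $Q_w(\dC_\La)^{-1}\circ Q_w(N)$. The morphism $\epsilon$ of this
duality gives a non-zero morphism $Q_w(N\circ M)\to Q_w(\dC_\La)$. By
Theorem~\ref{th:loc}\,(iii), there is a non-zero homomorphism
\[
\dC_\mu\circ N\circ M\longrightarrow\dC_\La\circ\dC_\mu\simeq\dC_{\La+\mu}
\]
for some $\mu\in\Gamma_+$. It is onto, since its target is simple. Therefore
$\Sigma(\dC_\mu)+\Sigma(N)+\Sigma(M)$ contains $\Sigma(\dC_{\La+\mu})$, which is
non-empty by Corollary~\ref{cor:lead}\,(ii). Hence $\Sigma(M)\ne\emptyset$.

Conversely, suppose that $\Sigma(M)\neq\emptyset$. For $1\le k\le l$, put
\[
M_k=\dM(w_k\La_{i_k},\La_{i_k})\in\catC_{w_k}\subset\catC_w .
\]
By Corollary~\ref{cor:lead}\,(ii), the $k$-th coordinate of $\lead(M_k)$ is $1$
and its later coordinates are $0$. So the vectors $\lead(M_k)$ form a basis of
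$\Z^l$, and we may write $\lead(M)=\sum_kc_k\,\lead(M_k)$ with $c_k\in\Z$. Put
\[
N_\pm=M_1^{\circ\max(\pm c_1,0)}\circ\cdots\circ M_l^{\circ\max(\pm c_l,0)}
\in\catC_w .
\]
Then \eqref{eq:add} gives
\[
\lead(M\circ N_-)=\lead(N_+).
\]
By \eqref{eq:factor} and Corollary~\ref{cor:lead}\,(i), the modules $M\circ N_-$
and $N_+$ have a composition factor $S$ in common. Being a subquotient of $N_+$,
the module $S$ belongs to $\catC_w$, so $Q_w(S)\ne0$ by
Theorem~\ref{th:loc}\,(iv). Since $Q_w$ is exact, $Q_w(M)\circ Q_w(N_-)\neq0$, and
thus $Q_w(M)\neq0$.
\end{proof}

\begin{cor}\label{cor:ker}
The functors $Q_w$ and $Q_{w^{-1}}\psi_*$ kill the same modules.
\end{cor}

\begin{proof}
The sequence $(i_l,\ldots,i_1)$ is a reduced word for $w^{-1}$. Moreover,
$(i_l^{a_l},\ldots,i_1^{a_1})$ is a word of $\psi_*M$ if and only if $\bi^a$ is a
word of $M$. Now apply Theorem~\ref{th:ker} to $w$ and to $w^{-1}$.
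\end{proof}

\begin{ex}
In type $A_2$ with $\bi=(1,2)$, the module $M_1$ is $L(1)$, and $M_2$ is the
one-dimensional module with word $(1,2)$. For $M=L(2)$, which is not in $\catC_w$,
we have $\lead(M)=(0,1)=\lead(M_2)-\lead(M_1)$. The product $L(2)\circ M_1$ has
two composition factors. One is $M_2$. The other has $(2,1)$ as its only word, so
it is killed by $Q_w$.
\end{ex}

\section{Rigidity of $\tC_w$}\label{sec:rigid}

\subsection{A criterion for invertibility}
The next lemma is a one-sided variant of a familiar fact on tensor categories,
namely that $Z$ is invertible when its product with its dual is simple.

\begin{lem}\label{lem:inv}
Let $\T$ be an abelian monoidal category with exact tensor product, in which all
objects have finite length and $\one$ is simple. Let $Z$ be an object such that
\[
\len(Z\otimes Y)=\len(Y)=\len(Y\otimes Z)\qquad\text{for all $Y\in\T$.}
\]
If $Z$ has a left dual or a right dual, then $Z$ is invertible.
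\end{lem}

\begin{proof}
Taking $Y=\one$ shows that $Z\ne0$. Let $Z'$ be a dual of $Z$. The morphisms
$\epsilon$ and $\eta$ are non-zero, so $\one$ is a composition factor of both
$Z\otimes Z'$ and $Z'\otimes Z$. By the hypothesis, the composition factors of
these two objects are the objects $Z\otimes S$ and $S\otimes Z$, respectively,
where $S$ runs over the composition factors of $Z'$. Hence
$Z\otimes S_1\simeq\one\simeq S_2\otimes Z$ for some $S_1$ and $S_2$.
\end{proof}

\subsection{Equivalence between the localizations for $w$ and $w^{-1}$}

\begin{prop}\label{prop:equiv}
There is a monoidal equivalence $\F_w\colon\T_w\to(\T_{w^{-1}})^\rev$ such that
$\F_wQ_w\simeq Q_{w^{-1}}\psi_*$.
\end{prop}

\begin{proof}
Put $\T'=(\T_{w^{-1}})^\rev$, write $\otimes$ for its product, and let
\[
F=Q_{w^{-1}}\psi_*\colon R\gmod\to\T'.
\]
This is an exact monoidal functor which preserves weights and $q$. We check the
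two conditions of Theorem~\ref{th:loc}\,(ii).

\smallskip\noindent
(a) \emph{The morphisms $F(R_{\dC_i}(X))$ are invertible.}
The exact functor $Q_w$ inverts $R_{\dC_i}(X)$, so it kills the kernel and the
cokernel of this homomorphism. By Corollary~\ref{cor:ker}, so does the exact
functor $F$.

\smallskip\noindent
(b) \emph{The objects $Z=F(\dC_i)$ are invertible.}
Both $F$ and $Q_w$ send each simple module to a simple object or to zero, and they
kill the same ones. Hence
\begin{equation}\label{eq:len}
\len F(X)=\len Q_w(X)\qquad\text{for every module $X$.}
\end{equation}
Let $Y\in\T'$. By Theorem~\ref{th:loc}\,(iii) for $w^{-1}$, we have
$Y\simeq F(X)\otimes U$ for some module $X$ and some invertible object $U$. Using
\eqref{eq:len} and the invertibility of $U$ and of $Q_w(\dC_i)$, we find
\begin{align*}
\len(Z\otimes Y)&=\len F(\dC_i\circ X)=\len Q_w(\dC_i\circ X)\\
&=\len Q_w(X)=\len F(X)=\len Y .
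\end{align*}
Writing $Y\simeq U\otimes F(X')$ instead, we get $\len(Y\otimes Z)=\len Y$ in the
same way. By Theorem~\ref{th:left} for $w^{-1}$, the object $Z$ has a right dual
in $\T'$. So $Z$ is invertible by Lemma~\ref{lem:inv}.

\smallskip
The universal property now gives a monoidal functor $\F_w\colon\T_w\to\T'$ with
$\F_wQ_w\simeq Q_{w^{-1}}\psi_*$. The same construction for $w^{-1}$ gives
$\F_{w^{-1}}$, which we view as a monoidal functor $\T'\to\T_w$. We have
\[
\F_{w^{-1}}\F_wQ_w\simeq\F_{w^{-1}}Q_{w^{-1}}\psi_*\simeq Q_w\psi_*\psi_*
\simeq Q_w .
\]
By the uniqueness in Theorem~\ref{th:loc}\,(ii),
$\F_{w^{-1}}\F_w\simeq\mathrm{id}$. By symmetry,
$\F_w\F_{w^{-1}}\simeq\mathrm{id}$.
\end{proof}

To state the result in the form of \cite[Theorem 3.7]{KKOP23}, let $\tC_w^{\,*}$
be the localization of $\psi_*(\catC_w)$ at the central objects $\psi_*(\dC_i)$.
By its definition, it comes with a monoidal equivalence
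$\widetilde\psi_*\colon(\tC_w)^\rev\to\tC_w^{\,*}$ induced by $\psi_*$.

\begin{thm}\label{th:main}
Let $w$ be any element of $\mathsf W$.
\begin{enumerate}[\rm(i)]
\item The monoidal category $\tC_w$ is rigid.
\item There are monoidal equivalences
$\tC_w^{\,*}\simeq(\tC_w)^\rev\simeq\tC_{w^{-1}}$.
\item Suppose that $I=I_w$. Then $\iota_w$ and $\iota_{w^{-1}}$ are equivalences.
Use them to identify $\T_w$ with $\tC_w$ and $\T_{w^{-1}}$ with $\tC_{w^{-1}}$,
and put $Q_w^*=\widetilde\psi_*Q_w\psi_*$. Then the following diagram, whose
bottom arrow is the equivalence in {\rm(ii)}, commutes up to isomorphism:
\[
\xymatrix@C=10ex{
R\gmod\ar[d]_{Q_w^*}\ar[dr]^{Q_{w^{-1}}}\\
\tC_w^{\,*}\ar[r]^{\sim}&\tC_{w^{-1}}.}
\]
\end{enumerate}
\end{thm}

\begin{proof}
As explained in \S\ref{subsec:loc}, we may assume that $I=I_w$. By
Theorem~\ref{th:left}, the objects of $\T_w$ and of $\T_{w^{-1}}$ have left duals.
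By Proposition~\ref{prop:equiv}, the objects of $\T_w$ therefore have right duals
too. So $\T_w$ is rigid.

Every object of $\T_w$ is a left dual of its right dual, and hence lies in the
essential image of $\iota_w$ by Theorem~\ref{th:left}. Thus the fully faithful
monoidal functor $\iota_w$ is an equivalence, and likewise $\iota_{w^{-1}}$. This
proves (i), and (ii) follows from Proposition~\ref{prop:equiv}. The equivalence
$\tC_w^{\,*}\to\tC_{w^{-1}}$ so obtained is $\F_w\widetilde\psi_*^{-1}$, and
\[
\F_w\widetilde\psi_*^{-1}Q_w^*\simeq\F_wQ_w\psi_*
\simeq Q_{w^{-1}}\psi_*\psi_*\simeq Q_{w^{-1}} .
\]
This proves (iii).
\end{proof}

\end{document}
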